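\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\V}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mp}{\mathcal M^{\mathrm{price}}}
\newcommand{\Mf}{\mathcal M^{\mathrm{free}}}

\title{A Short Proof That Prices and Lotteries\\ Approximate Optimal Consumer Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When goods are rationed by ordeals, payments benefit nobody, and the natural objective is the buyers' total utility. Goldner, Lundy, and Tsilivis recently proved that, for unit-demand buyers with independent item values, posted prices and free lotteries give a polynomial-time $(5.67+\varepsilon)$-approximation to the optimal utility. We give a short, self-contained proof of their theorem, which also lowers the factor to $5+\varepsilon$. Our prices are deterministic and come from one greedy pass over the buyer-item pairs. Our lottery probabilities come from a moving average. The proof needs no concave program and no external contention resolution theorem. We also recover their factor $2e/(e-1)$ for i.i.d.\ values.
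\end{abstract}

\section{Introduction}

This paper revisits simple mechanisms for maximizing consumer utility. A provider that screens applicants through queues or paperwork charges a price that it never collects. Such a price can direct a good to someone who values it highly, but it also destroys part of that value. A free lottery destroys nothing, but it cannot tell high values from low ones.

Hartline and Roughgarden~\cite{HR08} found the optimal balance for single-dimensional buyers. For $n$ unit-demand buyers and $m$ items with independent values, Goldner, Lundy, and Tsilivis~\cite[Theorem~3]{GLT26} construct, in polynomial time, a mechanism that approximates the optimal utility within a factor
\[
 \frac{2e}{e-1}+\Bigl(\frac{e}{e-1}\Bigr)^2+\varepsilon<5.667+\varepsilon .
\]
Their proof bounds each buyer's utility by a lottery term and a pricing term, and then covers both terms through one Lagrangian relaxation. The multipliers are learned by projected online gradient descent. Every round solves a discretized concave program for each buyer and turns its solution into random prices. The averaged mechanism is then scaled down and passed through the contention resolution scheme of~\cite{KS23}. We show that most of these steps disappear when the two terms are covered separately.

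\paragraph{Our Results.} We work in the model of~\cite{GLT26}, with the same access to the distributions.
\begin{itemize}
\item \emph{General independent values.} A mixture of sequential posted prices and a free lottery mechanism is a $(5+\varepsilon)$-approximation, and so is the better of the two (Theorem~\ref{thm:main}). The proof consists of Sections~\ref{sec:bound} and~\ref{sec:general}.
\item \emph{Identical distributions.} One substitution into the same upper bound recovers the $2e/(e-1)$-approximation of~\cite[Theorem~4]{GLT26} for i.i.d.\ values (Theorem~\ref{thm:iid}).
\end{itemize}
The mechanisms are Bayesian incentive compatible and ex-post individually rational, have nonnegative payments, and can be computed in polynomial time. We choose parameters for ease of checking, so our number of rounds is a larger polynomial than theirs.

\paragraph{Our Approach: Charging for Allocation.} We write the upper bound of~\cite{GLT26} in a dual form, where each unit of allocation is charged a cost of our choosing. If the cost of a pair $(i,j)$ is at most a buyer term plus an item term, then every fractional matching is charged at most the sum of all these terms. We therefore never have to compute allocation caps.

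For prices, we visit each pair once. Its cost is the total gain already recorded for its buyer and its item, and its own gain is the best utility, net of that cost, of a single posted price. The upper bound counts each gain at most three times: for the pair, for its buyer, and for its item. Approaching the buyers in reverse order collects the sum of the gains. This gives a factor $3$, with no contention to resolve.

\paragraph{Combining Buyers in the Lottery.} For lotteries, buyer $i$ has a weight $h_i$ and item $j$ has a weight $\lambda_j$. The buyer requests one item and receives it with probability $h_i/(h_i+\lambda_j)$. We make $h_i$ match the buyer's utility, and let $\lambda_j$ track the expected buyer weight that requests item $j$. The buyer weights and the item weights then each add up to about the lottery's utility, which gives a factor $2$. Scanning the requests for an item from most to least likely delivers these probabilities exactly.

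\paragraph{Related Work.} Earlier multidimensional guarantees compare utility with welfare and lose a logarithmic factor~\cite{GL25,ESS25}. The closest work is~\cite{GLT26}. The choice between prices and lotteries is theirs, as are the two-draw decomposition and the deletion argument that we reprove in Lemma~\ref{lem:bound}. So is the idea of letting each buyer sample a round of an iterative procedure.

Cai, Li, and Wu~\cite{CLW26} obtain the smaller factor $3.80$ for the larger class of submodular values, with finitely supported priors. Their theorem is an existence result. It takes budgets from an optimal mechanism, evaluates a credit game at a Bayes--Nash equilibrium, and compares with jointly optimal item auctions through a product-space inequality. Their credit game uses proportional sharing, which goes back to trading posts~\cite{SS77}. Winning probabilities of the form $h/(h+\lambda)$, small seed weights, and the resulting factor $2$ all appear in their analysis. We obtain that factor algorithmically, without an optimal mechanism or an equilibrium.

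Our pricing pass adapts the local-ratio matching algorithm of Paz and Schwartzman~\cite{PS19}, in the primal-dual form of Ghaffari and Wajc~\cite{GhW19}, to sequential posted prices~\cite{CHMS10}. Gravin and Wang~\cite{GrW19} use thresholds that are sums of vertex terms to prove a factor-$3$ prophet inequality for matchings. The logarithmic potential in Lemma~\ref{lem:average} is standard for multiplicative weights~\cite{AHK12}. The use of biased coins to make service probabilities exact, as in Lemma~\ref{lem:contention}, is familiar from Alaei~\cite{Alaei11}.

\section{Preliminaries}

\subsection{Unit-demand buyers and burned payments}

There are $n$ buyers and $m$ items. The values $V_{ij}\ge0$ are mutually independent, with known distributions and finite means. We ignore the trivial case in which all means are zero. A mechanism is \emph{matching-feasible} if it always gives each buyer at most one item and each item to at most one buyer. Its utility $U(\mathcal M)$ is the expected total value received minus the expected total payment.

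A mechanism is Bayesian incentive compatible (BIC) if truthful reporting maximizes each buyer's expected utility when the others are truthful. It is interim individually rational if this expected utility is nonnegative for every type, and ex-post individually rational if truthful utility is nonnegative in every outcome. Let $\OPT$ be the supremum of $U(\mathcal M)$ over matching-feasible, BIC, interim individually rational mechanisms with nonnegative payments. We call these \emph{comparison mechanisms}.

\subsection{Interim utilities and ex-ante probabilities}

Fix a comparison mechanism and a buyer. Let $u(v)$ and $x(v)\in[0,1]^m$ be the buyer's interim utility and allocation at type $v$. We may assume these are defined on all of $\mathbb R_+^m$: a type outside the support picks a best option from the closure of the interim menu, with the null option added. Individual rationality, nonnegative payments, and BIC give
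\begin{equation}\label{eq:ic}
 0\le u(v)\le v\cdot x(v),
 \qquad
 u(v')\ge u(v)+(v'-v)\cdot x(v).
\end{equation}
In particular, $u$ is convex, and it is nondecreasing and $1$-Lipschitz in each coordinate.

Let $q_{ij}$ be the ex-ante probability that buyer $i$ receives item $j$. Feasibility gives
\begin{equation}\label{eq:matching}
 \sum_j q_{ij}\le1\quad\text{for all }i,
 \qquad
 \sum_i q_{ij}\le1\quad\text{for all }j.
\end{equation}

\subsection{Single-dimensional problems and computational access}\label{sec:access}

A buyer with a single value $X$ accepts a price $p\in[0,\infty]$ when $X>p$. If each sale has a cost $d\ge0$, the best \emph{gain} from a posted price is
\[
 g(X;d):=\max_{p\in[0,\infty]}\bigl\{\E[(X-p)^+]-d\Pr(X>p)\bigr\}\ \ge 0 .
\]
The maximum exists because the objective is upper semicontinuous on $[0,\infty]$. We also write $\sigma(X;q)$ for the largest expected utility of a random price that is accepted with probability at most $q$. This is concave and nondecreasing in $q$, with $\sigma(X;0)=0$ and $\sigma(X;1)=\E[X]$.

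As in~\cite{GLT26}, we assume that single-dimensional pricing problems can be solved and evaluated efficiently. Appendix~\ref{app:access} checks that their solver for $\sigma$ can stand in for a solver for $g$. Also as in~\cite{GLT26}, given probabilities $\ell_1,\dots,\ell_m$, we can evaluate $\E[\max_j\ell_jV_{ij}]$ and the probability that each item is the maximizer, under a fixed tie-breaking rule.

\section{A single-buyer upper bound with allocation costs}\label{sec:bound}

We fix one buyer in a comparison mechanism and drop the index $i$, so that $q_j=\E[x_j(\V)]$. The following is a dual form of~\cite[Theorem~1]{GLT26}. The costs $c_j$ will come from the lottery, and the costs $d_j$ from the prices.

\begin{lemma}\label{lem:bound}
Let $c_1,\dots,c_m>0$ satisfy $\E[\max_jV_j/c_j]\le1$, and let $d_1,\dots,d_m\ge0$. Then
\[
 \E[u(\V)]\le
 \underbrace{\sum_j c_jq_j}_{\text{lottery term}}
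 +\underbrace{\sum_j\bigl(g(V_j;d_j)+d_jq_j\bigr)}_{\text{pricing term}} .
\]
\end{lemma}

\begin{proof}
Let $\V'$ be an independent copy of $\V$. We bound the expectations of the two summands in
\[
 u(\V)\le\sqrt{u(\V)u(\V')}+\bigl(u(\V)-u(\V')\bigr)^+ .
\]

\textbf{Lottery term.} By~\eqref{eq:ic}, $u(v)\le(\max_jv_j/c_j)\,(c\cdot x(v))$. Independence and Cauchy--Schwarz give
\[
 \E\sqrt{u(\V)u(\V')}=\Bigl(\E\sqrt{u(\V)}\Bigr)^2
 \le\E\bigl[\max_jV_j/c_j\bigr]\,\E[c\cdot x(\V)]\le\sum_jc_jq_j .
\]

\textbf{Pricing term.} Change $\V'$ into $\V$ one coordinate at a time. Step $j$ ends at a vector $\mathbf Z$ distributed as $\V$, and it raises $u$ by at most the nonnegative amount $u(\mathbf Z)-u(\mathbf Z_{-j},0)$. Hence
\[
 \E\bigl[(u(\V)-u(\V'))^+\bigr]\le\sum_j\E[u(\V)-u(\V_{-j},0)] .
\]
Fix $j$ and $v_{-j}$, and let $f(z):=u(v_{-j},z)$. The right derivative of $f$ is the distribution function of a random price $P\in[0,\infty]$, so $f(z)-f(0)=\E[(z-P)^+]$. Moreover, $\Pr(P<z)$ is the left derivative of $f$ at $z$ (or zero if $z=0$), which is at most $x_j(v_{-j},z)$ by~\eqref{eq:ic}. Drawing $P$ independently of $V_j$, we get
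\[
 \E[f(V_j)-f(0)]\le g(V_j;d_j)+d_j\Pr(V_j>P)
 \le g(V_j;d_j)+d_j\,\E[x_j(v_{-j},V_j)] .
\]
Average over $v_{-j}$ and sum over $j$.
\end{proof}

\section{The approximation for i.i.d.\ buyers}\label{sec:iid}

As a warm-up, suppose that all values are distributed as $V\sim F$. Section~\ref{sec:general} does not depend on this case. Let $M:=\max_jV_{1j}$ and $Q:=\min\{1,m/n\}$. The favorite-item mechanism of~\cite{GLT26} has two steps.
\begin{enumerate}
\item Each buyer independently draws a price from the distribution attaining $\sigma(M;Q)$. The buyer requests a favorite item, with ties broken uniformly, if its value exceeds the price.
\item Each requested item goes to a uniformly random requester, who pays the price they drew.
\end{enumerate}
We analyze it by giving all the costs in Lemma~\ref{lem:bound} one common value. The two facts about $\rho$ used below also appear in~\cite[Appendix~A]{GLT26}.

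\begin{theorem}\label{thm:iid}
For i.i.d.\ values, the favorite-item mechanism is BIC, ex-post individually rational, and matching-feasible, has nonnegative payments, and has utility at least $\frac12(1-1/e)\OPT$.
\end{theorem}

\begin{proof}
Every buyer requests every item with the same probability $r\le Q/m\le1/n$. Any request is therefore served with probability $\int_0^1(1-ry)^{n-1}dy\ge1-(1-1/n)^n\ge1-1/e$, whichever item it names. So the mechanism has the stated properties and utility at least $(1-1/e)\,n\sigma(M;Q)$. It remains to show that $\OPT\le2n\sigma(M;Q)$.

If $Q\ge1/2$, this follows from $\OPT\le n\E[M]$ and $\sigma(M;Q)\ge Q\E[M]$. Otherwise, let $q\mapsto s+\lambda q$ be a supporting line of $\sigma(M;\cdot)$ at $Q$. Then $s,\lambda\ge0$ and $c:=s+\lambda\ge\E[M]$.

The function $\rho(z):=\sum_{k=0}^{m-1}F(z)^k$ is nondecreasing, and $\Pr(M>z)=\rho(z)\Pr(V>z)$. For any price $p$ with $\pi:=\Pr(V>p)>0$, integrating over $z\ge p$ gives
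\[
 \rho(p)\,\E[(V-p)^+]\le\E[(M-p)^+]\le s+\lambda\rho(p)\pi .
\]
Also $\rho(p)\ge m/(1+m\pi)$, because $(1-\pi)^m\le1/(1+m\pi)$. Thus $\E[(V-p)^+]\le s/m+c\pi$, and so $g(V;c)\le s/m$. Apply Lemma~\ref{lem:bound} to every buyer with all costs equal to $c$. Since $\sum_{i,j}q_{ij}\le m=nQ$ and $2Q<1$,
\[
 \OPT\le 2cnQ+ns\le2n(s+\lambda Q)=2n\sigma(M;Q).\qedhere
\]
\end{proof}

\section{Independent values with many buyers}\label{sec:general}

We now allow arbitrary independent values. We build one mechanism for each term of Lemma~\ref{lem:bound}, and neither construction refers to the other.

\subsection{Choosing prices in one pass}\label{sec:prices}

We assign a cost $d_{ij}$, a gain $g_{ij}$, and a price $p_{ij}$ to every pair. Process the buyers in the order $1,\dots,n$. On reaching buyer $i$, let $a_{ij}:=\sum_{k<i}g_{kj}$ be the gain recorded so far for item $j$. Process the items in nondecreasing order of $a_{ij}$, setting
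\[
 d_{ij}:=a_{ij}+\sum_{k\text{ before }j}g_{ik},
 \qquad
 g_{ij}:=g(V_{ij};d_{ij}),
\]
and let $p_{ij}$ be a price attaining this gain. Write $G:=\sum_{i,j}g_{ij}$. Since $d_{ij}\le\sum_kg_{kj}+\sum_kg_{ik}$, every $q$ satisfying~\eqref{eq:matching} has
\begin{equation}\label{eq:three}
 \sum_{i,j}(g_{ij}+d_{ij}q_{ij})\le3G .
\end{equation}

The mechanism $\Mp$ approaches the buyers in the \emph{reverse} order $n,\dots,1$. Buyer $i$ buys an unsold item maximizing $V_{ij}-p_{ij}$, if this surplus is positive. Truthful play is a dominant strategy and is ex-post individually rational.

One can read $a_{ij}$ as the worth of item $j$ to the buyers still waiting behind $i$. The proof below shows that buyer $i$ earns the recorded gains even after compensating them.

\begin{lemma}\label{lem:prices}
$U(\Mp)\ge G$.
\end{lemma}

\begin{proof}
Suppose buyer $i$ faces a fixed set $S$ of unsold items. Let $Y:=V_{ij}-p_{ij}-a_{ij}$ if the buyer buys item $j$, and $Y:=0$ if the buyer buys nothing. We claim that
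\begin{equation}\label{eq:step}
 \E[Y]\ge\sum_{j\in S}g_{ij}.
\end{equation}
Drop the index $i$ and number the items in processing order, so that $a_1\le\dots\le a_m$. Call $j$ \emph{acceptable} if $j\in S$ and $V_j>p_j$. Let $Y_k:=V_j-p_j-a_j$ for the largest acceptable $j\le k$, and $Y_k:=0$ if there is none. Compared with the last acceptable item, the buyer's choice has no smaller surplus and no larger $a_j$. Hence $Y\ge Y_m$.

We show by induction on $k$ that $\E[Y_k]\ge G_k:=\sum_{j\in S,\,j\le k}g_j$. Both sides vanish at $k=0$, and neither changes at a step $k\notin S$. For $k\in S$, let $\pi:=\Pr(V_k>p_k)$. Since $Y_{k-1}$ is independent of $V_k$, and $d_k-a_k\ge G_{k-1}$,
\[
 \E[Y_k]=g_k+\pi(d_k-a_k)+(1-\pi)\E[Y_{k-1}]\ge g_k+G_{k-1}=G_k .
\]
This proves~\eqref{eq:step}.

Now induct on $i$ to show that buyers $i,\dots,1$, starting from any set $S$, obtain expected utility at least $\sum_{j\in S}\sum_{k\le i}g_{kj}$. The case $i=0$ is trivial. By the hypothesis and independence across buyers, those behind $i$ obtain at least the sum of $a_{ij}$ over the items that $i$ leaves. The total is therefore at least $\E[Y]+\sum_{j\in S}a_{ij}$, and~\eqref{eq:step} completes the step. Take $i=n$ and $S=[m]$.
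\end{proof}

\subsection{Choosing lottery weights by averaging}\label{sec:weights}

Fix $\varepsilon>0$ and rescale the values so that
\[
 \max_{i,j}\E[V_{ij}]=N:=\lceil(2n+m+1)(1+5/\varepsilon)\rceil .
\]
Giving away one item to one buyer shows that $\OPT\ge N$. We can therefore afford an additive error of $1$ for each buyer and each item.

Ideally, each item's weight would equal the expected buyer weight that requests it. It is enough to have this on average, so we move the item weights slowly toward that target. Put $K:=nmN+1$, $\delta:=1/(2K^3)$, and $T:=4K^5$. Start from $\lambda^1_j:=1$, and do the following for $t=1,\dots,T$.
\begin{enumerate}
\item For each buyer $i$, let $h_i^t$ be the least nonnegative integer such that
\begin{equation}\label{eq:h}
 \E\Bigl[\max_j\frac{V_{ij}}{h_i^t+\lambda_j^t}\Bigr]\le1,
\end{equation}
and let $J_i^t$ be the random item that attains this maximum.
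\item For each item $j$, set
\[
 b_j^t:=\sum_ih_i^t\Pr(J_i^t=j),
 \qquad
 \lambda_j^{t+1}:=(1-\delta)\lambda_j^t+\delta(1+b_j^t).
\]
\end{enumerate}
Since $\E[\max_jV_{ij}]\le mN$, we have $h_i^t\le mN$. Hence $1+b_j^t$ and $\lambda_j^t$ always lie in $[1,K]$. Write $H:=\frac1T\sum_{t}\sum_ih_i^t$ for the average total buyer weight.

\begin{lemma}\label{lem:average}
The weights satisfy
\[
 \frac1T\sum_{t}\sum_j\lambda_j^t\le H+m,
 \qquad\text{and}\qquad
 \frac1T\sum_{t}\frac{b_j^t}{\lambda_j^t}\le1\quad\text{for every item }j.
\]
\end{lemma}

\begin{proof}
Telescoping $\lambda_j^t$ gives $\delta\sum_t(1+b_j^t-\lambda_j^t)=\lambda_j^{T+1}-1\ge0$. Summing over $j$ and using $\sum_jb_j^t=\sum_ih_i^t$ proves the first bound.

For the second, we telescope $\ln\lambda_j^t$. Let $z_t:=(1+b_j^t)/\lambda_j^t-1$, so that $|z_t|\le K$ and $\lambda_j^{t+1}=(1+\delta z_t)\lambda_j^t$. Since $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$,
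\[
 K\ge\ln\lambda_j^{T+1}\ge\delta\sum_tz_t-T\delta^2K^2,
 \qquad\text{so}\qquad
 \frac1T\sum_tz_t\le\frac{K}{\delta T}+\delta K^2=\frac1K .
\]
The bound follows because $b_j^t/\lambda_j^t\le1+z_t-1/K$.
\end{proof}

\subsection{Serving requests with the promised probabilities}\label{sec:contention}

A winning probability $h/(h+\lambda)$ corresponds to odds $h/\lambda$. The second bound of Lemma~\ref{lem:average} says that the odds requested on each item add up to at most $1$ in expectation. This is enough to honor them all.

\begin{lemma}\label{lem:contention}
Let $W_1,\dots,W_n$ be independent, with $W_i$ taking values in a finite set $\Omega_i\subset\mathbb R_+$ and $\sum_i\E[W_i]\le1$. There is a rule that selects at most one buyer and has the following property. If buyer $i$ submits any $w\in\Omega_i$ and each other buyer $k$ submits $W_k$, then $i$ is selected with probability exactly $w/(1+w)$. The rule is computable in time polynomial in $\sum_i|\Omega_i|$.
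\end{lemma}

\begin{proof}
List the pairs $(i,w)$ with $0<w\in\Omega_i$ in nonincreasing order of $w$. A pair \emph{fires} if buyer $i$ submitted $w$ and an independent coin of bias $\beta_{iw}$ lands heads. Select the first pair that fires.

We set the biases in list order. The probability that no earlier pair of another buyer fires is
\[
 \alpha_{iw}:=\prod_{k\ne i}\Bigl(1-\sum_{w':\,(k,w')\text{ earlier}}\Pr(W_k=w')\,\beta_{kw'}\Bigr).
\]
Choosing $\beta_{iw}:=w/((1+w)\alpha_{iw})$ gives the required selection probability, provided that $\alpha_{iw}\ge w/(1+w)$. If some earlier pair fires, then some earlier pair is selected. Every earlier pair $(k,w')$ has $w'\ge w$, so by induction
\[
 1-\alpha_{iw}\le\sum_{(k,w')\text{ earlier}}\Pr(W_k=w')\frac{w'}{1+w'}
 \le\frac{\sum_k\E[W_k]}{1+w}\le\frac1{1+w}.\qedhere
\]
\end{proof}

The mechanism $\Mf$ charges nothing and runs as follows.
\begin{enumerate}
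\item Draw an independent uniform round $t=t_i$ for each buyer $i$. The buyer requests the item $j=J_i^t$ determined by their report. This submits odds $h_i^t/\lambda_j^t$ for item $j$, and $0$ for every other item.
\item Allocate each item $j$ by the rule of Lemma~\ref{lem:contention}, with $\Omega_i=\{0\}\cup\{h_i^t/\lambda_j^t:t\le T\}$.
\end{enumerate}
Under truthful reports, the odds submitted for item $j$ are independent across buyers, with expected sum $\frac1T\sum_tb_j^t/\lambda_j^t\le1$. So Lemma~\ref{lem:contention} applies. Zero odds never win, so the outcome is a matching.

Given $t_i=t$, a request by buyer $i$ for any item $j$ is served with probability exactly $h_i^t/(h_i^t+\lambda_j^t)$. Thus $J_i^t$ is a best request, and $\Mf$ is BIC. If $h:=h_i^t\ge1$, the buyer's expected utility is
\[
 \E\Bigl[\max_j\frac{hV_{ij}}{h+\lambda_j^t}\Bigr]
 \ge(h-1)\,\E\Bigl[\max_j\frac{V_{ij}}{h-1+\lambda_j^t}\Bigr]\ge h-1,
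\]
because $h/(h+\lambda)$ increases with $h$, and $h-1$ violates~\eqref{eq:h}. The bound $h-1$ is trivial when $h=0$. Averaging over rounds and summing over buyers gives
\begin{equation}\label{eq:free}
 U(\Mf)\ge H-n .
\end{equation}
We can now combine the two mechanisms.

\begin{theorem}\label{thm:main}
For independent values and every $\varepsilon>0$, let $\mathcal M$ run $\Mp$ with probability $3/5$ and $\Mf$ with probability $2/5$. Then $\mathcal M$ is BIC, ex-post individually rational, and matching-feasible, has nonnegative payments, and satisfies
\[
 U(\mathcal M)\ge\frac{\OPT}{5+\varepsilon}.
\]
With the access described in Section~\ref{sec:access}, it is computable in time polynomial in $n$, $m$, and $1/\varepsilon$.
\end{theorem}

\begin{proof}
The incentive, payment, and feasibility properties hold for both components, and hence for the mixture.

Fix a comparison mechanism and a round $t$. By~\eqref{eq:h}, Lemma~\ref{lem:bound} applies to each buyer $i$ with the costs $c_{ij}=h_i^t+\lambda_j^t$ and $d_{ij}$. Summing over buyers and using~\eqref{eq:matching} and~\eqref{eq:three}, we see that the comparison mechanism has utility at most $\sum_ih_i^t+\sum_j\lambda_j^t+3G$. Average over $t$, and apply Lemma~\ref{lem:average}, Lemma~\ref{lem:prices}, and~\eqref{eq:free}:
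\begin{equation}\label{eq:final}
 \OPT\le2H+m+3G\le2U(\Mf)+3U(\Mp)+2n+m=5U(\mathcal M)+2n+m .
\end{equation}
Since $2n+m+1\le\frac{\varepsilon}{5+\varepsilon}N\le\frac{\varepsilon}{5+\varepsilon}\OPT$, the guarantee follows.

The prices require $nm$ single-dimensional optimizations. Each of the $T$ rounds requires at most $n(mN+1)$ expectations and $nm$ choice probabilities. Each item's contention rule lists at most $nT$ pairs. Both $N$ and $T$ are polynomial in $n$, $m$, and $1/\varepsilon$.
\end{proof}

\subsection*{AI Disclosure}

An AI model produced the proofs and the text of this paper, building on the work credited above.

\appendix

\section{Computing prices from the capped single-dimensional problem}\label{app:access}

The single-dimensional solver of~\cite{GLT26} returns a mixture of at most two prices attaining $\sigma(X;q)$. We check that it suffices for Theorem~\ref{thm:main}.

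Let $L:=n^2m^2N$. Given $X=V_{ij}$ and $d=d_{ij}$, call the solver at $q=0,1/L,\dots,1$. Among the returned prices and $\infty$, let $p_{ij}$ be the one with the largest gain, and let $g_{ij}\ge0$ be that gain.

Suppose an optimal price is accepted with probability $\pi$. The mixture returned at $q=\lceil L\pi\rceil/L$ has at least the same utility and sells with probability at most $\pi+1/L$. One of its prices therefore has gain at least $g(X;d)-d/L$. Every gain is at most $N$, so $d\le nmN$ and
\[
 g_{ij}\ge g(V_{ij};d_{ij})-\frac1{nm}.
\]
Lemma~\ref{lem:prices} and~\eqref{eq:three} use only that $g_{ij}$ is nonnegative and is the gain of $p_{ij}$ at cost $d_{ij}$. Hence the additive term in~\eqref{eq:final} grows from $2n+m$ to at most $2n+m+1$, which the choice of $N$ already allows.

\end{document}
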